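# Incremental Maximization via Concavification

Claude

*Autonomous unpublished manuscript*

**Abstract.** In incremental maximization, a ground set has to be ordered so that every prefix is nearly as valuable as the best set of the same size. For monotone subadditive objectives, the best known competitive ratio is $2+\sqrt2\approx3.414$ [Disser and Weckbecker, ESA 2025], and the known algorithm needs exact optimum solutions. We give a deterministic $2.58$-competitive algorithm that runs in polynomial time with demand queries. It also applies to accountable objectives, and its ratio lies below the value $\varphi+1\approx2.618$ that was conjectured to be optimal for them even with unlimited computation. We then determine the exact randomized competitive ratio of accountable objectives under polynomially many demand queries: it is $2$. This is already the best possible factor for a single, known cardinality, so incrementality costs nothing in this model. Both algorithms compete against the concave envelope of the optimum. Finally, we characterize the classes of objectives, under two closure assumptions, that have a finite competitive ratio.

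## 1 Introduction

A solution that is built over a long period is in use long before it is finished. One would therefore like an order of construction in which every intermediate state is nearly optimal for its size, and one would like to be able to compute this order.

An instance of incremental maximization (IncMax) consists of a set $U$ of $n$ elements and a monotone function $f\colon2^U\to\mathbb R_{\ge0}$ with $f(\emptyset)=0$. A solution is an order of $U$, and $X(k)$ denotes the set of its first $k$ elements. Let $\mathrm{Opt}(k)=\max\{f(X):|X|\le k\}$. The solution is *$\rho$-competitive* if $\mathrm{Opt}(k)\le\rho f(X(k))$ for all $k\in[n]$. For a randomized solution, $f(X(k))$ is replaced by its expectation.

No finite ratio is possible without assumptions on $f$. The following classes have been studied.

- **Subadditive:** $f(A\cup B)\le f(A)+f(B)$ for all $A,B\subseteq U$.
- **Accountable:** every nonempty $X$ has an element $e$ with $f(X\setminus\{e\})\ge(1-1/|X|)f(X)$.
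- **Fractionally subadditive (XOS):** $f$ is a maximum of nonnegative additive functions.

The first two classes are incomparable. Both contain the third, which includes monotone submodular functions, weighted matching and set packing.

For accountable objectives, Bernstein, Disser, Groß and Himburg [2] achieve the ratio $\varphi+1\approx2.618$, where $\varphi$ is the golden ratio. Disser, Klimm, Schewior and Weckbecker [6] conjecture that this is optimal. They prove a deterministic lower bound of $2.246$, using XOS instances, and a randomized upper bound of $1.772$. For subadditive objectives, Disser and Weckbecker [7] achieve the ratio $2+\sqrt2\approx3.414$.

All these algorithms use exact optimum solutions for given cardinalities, which cannot be found efficiently. Polynomially many *value queries*, which return $f(X)$, do not even give a constant factor for one cardinality (see [1]). The standard stronger model also allows *demand queries*. Given prices $p\in\mathbb R^U_{\ge0}$, such a query returns a set maximizing the *profit* $f(X)-\sum_{e\in X}p_e$. Badanidiyuru, Dobzinski and Oren [1] show that, for a single known cardinality, the best factor attainable with polynomially many such queries is exactly $2$, for subadditive as well as XOS functions.

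**Our results.** We replace the optimum by its concave envelope
$$V(t)=\max\{\mathbb E[f(X)]:X\text{ is a random subset of }U\text{ with }\mathbb E|X|\le t\},\qquad t\ge0 .$$
This is a harder benchmark, since $V(k)\ge\mathrm{Opt}(k)$. In return, it can be computed with demand queries, and the sets at its corners have valuable prefixes. Our first algorithm moves from corner to corner along tangents of $V$.

**Theorem 1.** *If $f$ is subadditive or accountable, then there is an order with $V(k)\le2.58\,f(X(k))$ for all $k\in[n]$. It can be computed deterministically in polynomial time with value and demand queries.*

This narrows the range for the competitive ratio of subadditive objectives from $[2.246,3.414]$ to $[2.246,2.58]$. As $2.58<\varphi+1$, it also shows that the conjecture of [6] fails, even for efficient algorithms.

With randomization we reach the limit of the query model. We construct two fractional solutions that take turns. At any time, one of them holds a completed block and the other is adding a new one, and their values sum to at least $V$.

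**Theorem 2.** *If $f$ is accountable, then there is a random order with $V(k)\le2\,\mathbb E[f(X(k))]$ for all $k\in[n]$. It can be sampled in polynomial time with value and demand queries.*

The matching lower bound holds for a single cardinality and is due to [1]. We include a short proof.

**Theorem 3** (cf. [1]). *For every $\varepsilon\in(0,1)$ there is $\kappa>0$ such that the following holds for infinitely many $n$. Every randomized algorithm that makes at most $2^{\kappa n}$ value and demand queries has competitive ratio at least $2-\varepsilon$ on XOS functions with $n$ elements.*

Hence, with polynomially many queries, the randomized competitive ratio of accountable objectives and of XOS objectives is exactly $2$. One random order serves all cardinalities as well as any efficient algorithm can serve one. For submodular functions and value queries, the greedy algorithm has this property with the factor $e/(e-1)$ [13, 14]. In our setting randomization is necessary, by the deterministic lower bound of [6].

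The queries have a concrete meaning when $f(X)$ is the largest weight of an independent subset of $X$ in an independence system. Both kinds of queries are then maximum-weight independent set problems. Theorems 1 and 2 thus give polynomial-time algorithms whenever that problem is polynomially solvable, for example for stable sets in bipartite graphs.

Finally, we address the question, raised in [6], of which problems admit competitive solutions at all. Call a class of objectives *closed* if it is closed under restriction and under adjoining identical additive elements (Definition 11).

**Theorem 4.** *A closed class has a finite deterministic competitive ratio if and only if there is a constant $K$ such that all its members satisfy $\mathrm{Opt}(2k)\le K\cdot\mathrm{Opt}(k)$ for all $k\ge1$.*

We do not determine the exact deterministic ratio. We also leave open whether Theorem 2 extends to all subadditive functions.

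**Related work.** The algorithms of [2, 6, 7] concatenate optimum solutions of increasing size. Our deterministic algorithm shares with GreedyScaling [6] the principle of taking the largest set that preserves competitiveness, but it chooses only among the corners of $V$. For submodular functions, Bienkowski et al. [3] recently obtained the ratio $1.373$ using exact optimum solutions. Their algorithm also follows tangents, and their analysis also relates the number of elements spent to the current slope. It relies on submodularity to add up the gains of different phases, which is not possible for our classes.

The function $V$ is the value of the linear relaxation in [1], and we compute it by the method of Eisner and Severance [9]. The fact that subsets of a demanded set are profitable for subadditive functions is standard in combinatorial auctions (see, e.g., [8]). Our randomized algorithm selects its sets by the Newton–Dinkelbach iteration [4], and Lemma 9 is a form of Radzik's convergence lemma for that iteration [15].

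Further work concerns growing knapsack constraints [5], deterministic and randomized robust matchings [10, 12], and incremental minimization [11].

## 2 Concavification of Incremental Maximization

We assume $f(U)>0$, as otherwise every order is optimal. The function $V$ is the least nondecreasing concave function lying above all points $(|X|,f(X))$. It is piecewise linear, with corners at integers
$$0=c_0<c_1<\dots<c_N\le n,$$
and it equals $f(U)$ from $c_N$ on. Let $v_j=V(c_j)$. For each $j\in[N]$ there is a set $O_j$ with $|O_j|=c_j$ and $f(O_j)=v_j$.

Let $L_j$ be the affine function that agrees with $V$ on $[c_{j-1},c_j]$, and let $\lambda_j$ be its slope. Then $\lambda_1>\dots>\lambda_N>0$, and concavity gives
$$V(t)\le L_j(t)\qquad\text{for all }t\ge0\text{ and }j\in[N].\tag{1}$$

**Lemma 5.** *The function $V$ and the sets $O_1,\dots,O_N$ can be computed with $O(n)$ value and demand queries.*

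*Proof.* Call $X$ *extreme* if $f(X)=V(|X|)$. The sets $\emptyset$ and $U$ are extreme. If all elements have the same price $\lambda\ge0$, the maximum profit is $\max_t(V(t)-\lambda t)$. The answer to such a demand query is therefore extreme.

Given extreme sets $A,B$ with $|A|<|B|$, query the price $\lambda=(f(B)-f(A))/(|B|-|A|)$. If the answer $D$ has the same profit as $A$, then $V$ is linear on $[|A|,|B|]$. Otherwise $(|D|,f(D))$ lies strictly above the line through $(|A|,f(A))$ and $(|B|,f(B))$. By concavity, $|A|<|D|<|B|$, and we recurse on $(A,D)$ and $(D,B)$.

Starting from $(\emptyset,U)$, at most $n-1$ queries find a new size and at most $n$ certify a linear piece. Every corner is among the sizes found. ∎

The next lemma is the only place where our algorithms use the assumptions on $f$. Part (i) is known [2, 6].

**Lemma 6.** *Let $j\in[N]$.*

1. *If $f$ is accountable, then $O_j$ can be ordered in polynomial time so that, for all $m\le c_j$, its first $m$ elements have value at least $mv_j/c_j\ge\lambda_jm$.*
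2. *If $f$ is subadditive, then every $m$-element subset of $O_j$ has value at least $\lambda_jm$.*

*Proof.* (i) Repeatedly delete an element as in the definition of accountability, and reverse the order of deletion. Passing from $r$ to $r-1$ elements retains at least a fraction $(r-1)/r$ of the value, and these factors telescope. Moreover, $v_j-\lambda_jc_j=L_j(0)\ge0$ by (1).

(ii) For $X\subseteq O_j$ with $|X|=m$, subadditivity and (1) give
$$f(X)\ge f(O_j)-f(O_j\setminus X)\ge v_j-L_j(c_j-m)=\lambda_jm.\qquad∎$$

From now on, each $O_j$ carries the order from (i) if $f$ is accountable, and an arbitrary order otherwise.

Our algorithms produce lists in which elements may repeat. To obtain an order of $U$, we delete the repetitions and append the unused elements. Then $X(k)$ contains the first $k$ entries of the list. By monotonicity, it suffices to bound the value of these entries.

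## 3 Deterministic Incremental Maximization

Let $\rho=2.58$ and $\gamma=\rho-2=0.58$. The algorithm TangentScaling appends one complete set $O_{j(i)}$ to its list in each phase $i$. Let $T_i$ be the length of the list after phase $i$. The algorithm starts with $j(1)=1$ and, as long as $j(i)<N$, chooses
$$j(i+1)=\max\{j\in[N]:L_j(T_i)\le(\rho-1)v_{j(i)}\}.\tag{2}$$
Geometrically, it follows the tangent from the point $(T_i,(\rho-1)v_{j(i)})$ to the graph of $V$.

We will see that rule (2) directly implies competitiveness. The main task is to show that the rule always makes progress. For this we need the following estimate.

**Lemma 7.** *Let $0\le P\le c\le1$ with $c+2P\le\frac32$, and let $\Delta>\gamma$. Then*
$$\frac{(\Delta-P)(1+\Delta)}{\Delta-\gamma}\ \ge\ \frac23\,(3c+2P+\Delta).$$

*Proof.* The assumptions give $P\le\frac12$, so $q=\max\{P,\frac14\}$ lies in $[\frac14,\frac12]$. We claim that $3c+2P\le\frac92-4q$. If $P\ge\frac14$, this follows from $c\le\frac32-2P$. If $P<\frac14$, it follows from $c\le1$.

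Since also $\Delta-P\ge\Delta-q$, it suffices to show that
$$G(q):=3(\Delta-q)(1+\Delta)-(\Delta-\gamma)(9-8q+2\Delta)\ge0 .$$
The function $G$ is affine in $q$, and
$$G(\tfrac14)=\Delta^2-3.59\,\Delta+3.31,\qquad G(\tfrac12)=\Delta^2-2.34\,\Delta+1.4 .$$
Both quadratics are positive for all $\Delta$, because $3.59^2=12.8881<13.24$ and $2.34^2=5.4756<5.6$. ∎

The invariant below compares the number of entries spent before the current set with the time that $V$ needs to double at its current slope.

**Lemma 8.** *Consider a phase $i$ with $j=j(i)<N$, and let $c=c_j$, $P=T_i-c$ and $K=v_j/\lambda_{j+1}$. Then*
$$P\le c\qquad\text{and}\qquad c+2P\le\tfrac32K.\tag{3}$$
*Moreover, $j(i+1)$ is well defined and $j(i+1)>j(i)$.*

*Proof.* We always have $c\le K$, since $v_j-\lambda_{j+1}c=L_{j+1}(0)\ge0$. In the first phase $P=0$, so (3) holds.

Suppose that (3) holds in phase $i$. Measure sizes in units of $K$ and values in units of $v_j$. Then $v_j=\lambda_{j+1}=K=1$, and (3) gives $P\le\frac12$. With $T=T_i=c+P$, we obtain
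$$L_{j+1}(T)=1+P<1+\gamma=\rho-1 .\tag{4}$$
Thus $j+1$ is admissible in (2), and $j':=j(i+1)>j$.

It remains to prove (3) for phase $i+1$ if $j'<N$. Write
$$c'=c_{j'},\qquad v'=v_{j'},\qquad\lambda'=\lambda_{j'+1}\in(0,1),\qquad\Delta=c'-c .$$
The parameters of the new phase are $P'=T$ and $K'=v'/\lambda'$. By (1), we have $v'\le L_{j+1}(c')=1+\Delta$. By the maximality of $j'$,
$$v'+\lambda'(T-c')=L_{j'+1}(T)>1+\gamma .\tag{5}$$

If $c'\le T$, the left-hand side of (5) is at most $1+\Delta+(T-c')=1+P$, contradicting (4). Hence $P'=T<c'$, which is the first part of (3).

Now $c'-T=\Delta-P$ is positive, and (5) reads
$$\lambda'(\Delta-P)<v'-1-\gamma .$$
In particular $1+\gamma<v'\le1+\Delta$, so $\Delta>\gamma$. The function $x\mapsto x/(x-1-\gamma)$ is decreasing for $x>1+\gamma$. Together with Lemma 7, this yields
$$K'>\frac{(\Delta-P)\,v'}{v'-1-\gamma}\ge\frac{(\Delta-P)(1+\Delta)}{\Delta-\gamma}\ge\frac23(3c+2P+\Delta)=\frac23(c'+2P').$$
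This is the second part of (3). ∎

*Proof of Theorem 1.* By Lemma 8, the algorithm reaches $j(i)=N$ after at most $N$ phases. By Lemmas 5 and 6, it runs in polynomial time. Fix $k\in[n]$.

If $k\le T_1$, then $f(X(k))\ge\lambda_1k=V(k)$. If $k$ is at least the length of the whole list, then $f(X(k))=f(U)\ge V(k)$.

Otherwise $k=T_i+m$ for some phase $i$ and some $0\le m<c_{j'}$, where $j'=j(i+1)$. The set $X(k)$ contains $O_{j(i)}$ and the first $m$ elements of $O_{j'}$. Lemma 6 gives
$$f(X(k))\ge\max\{v_{j(i)},\lambda_{j'}m\}.$$
By (1) and (2),
$$V(k)\le L_{j'}(T_i)+\lambda_{j'}m\le(\rho-1)v_{j(i)}+\lambda_{j'}m\le\rho f(X(k)).\qquad∎$$

**Remark.** The model of [6] also allows countably infinite ground sets. There, a solution is a sequence of distinct elements, and the maxima $\mathrm{Opt}(k)$ are assumed to exist. Competitive solutions then still exist, with an arbitrarily small loss in the ratio.

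To see this, note that in both classes $\mathrm{Opt}(k)/k$ converges to its infimum $\eta$. If $\eta=0$, then $V$ consists of bounded segments, possibly followed by a horizontal ray, and the analysis applies as it stands. If (2) has no largest index, then $\sup V\le(\rho-1)v_{j(i)}$ and the algorithm can stop.

If $\eta>0$, run the algorithm on $f(X)+\varepsilon\sqrt{|X|}$, which belongs to the same class as $f$. Its envelope has infinitely many segments with $L_j(0)\to\infty$, so the maximum in (2) exists. The perturbation at size $k$ is at most $(\varepsilon/\eta)\,\mathrm{Opt}(k)$.

## 4 Randomized Incremental Maximization

A deterministic solution makes no progress from the moment it starts a new set until that set overtakes the previous one. We now interleave two solutions so that one of them is always making progress.

### 4.1 Randomized Algorithm

Let $f$ be accountable. The algorithm AlternatingScaling selects some corners of $V$, distributes them over two fractional schedules, and rounds one of the schedules at random.

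**Selecting the sets.** Let $d_j=v_j/c_j$ be the density of $O_j$. For $j\ge2$, both $(c_{j-1},v_{j-1})$ and $(c_j,v_j)$ lie on $L_j$, and $L_j(0)>0$. Hence $d_1>d_2>\dots>d_N$.

Start with $j=N$. While $j\ge2$, replace $j$ by an index $h\in[N]$ that maximizes $v_h-d_jc_h$. This expression is positive for $h=1$ and nonpositive for $h\ge j$. The index therefore decreases, and the process ends at $1$. At each step, the maximum equals $\max_{t\ge0}(V(t)-d_jt)$.

Let $B_1=O_1,B_2,\dots,B_\ell=O_N$ be the visited sets in increasing order of size. Denote their sizes by $b_i$ and their densities by $\delta_i$. Put $\delta_{\ell+1}=0$ and
$$u_1=0,\qquad u_{i+1}=(\delta_i-\delta_{i+1})\,b_i\quad\text{for }i\in[\ell].$$
Then
$$V(t)\le u_i+\delta_it\qquad\text{for all }t\ge0\text{ and }i\in[\ell+1].\tag{6}$$
For $2\le i\le\ell$, this is the selection rule. For $i=1$ it is (1), and for $i=\ell+1$ it says that $V(t)\le f(U)$.

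Consecutive sizes $b_i$ may be very close, and so may consecutive densities. However, the following combination of the two grows geometrically. For $i\in[\ell]$, define
$$q_i=\delta_{i+1}/\delta_i\in[0,1),\qquad g_i=b_i\sqrt{1-q_i}.$$

**Lemma 9.** *We have $g_i\ge2g_{i-1}$ for $2\le i\le\ell$.*

*Proof.* Let $x=\delta_{i-1}-\delta_i>0$ and $y=\delta_i-\delta_{i+1}>0$. Applying (6) with index $i+1$ at $t=b_{i-1}$ gives
$$\delta_{i-1}b_{i-1}\le yb_i+\delta_{i+1}b_{i-1},$$
that is, $(x+y)b_{i-1}\le yb_i$. Therefore
$$g_i^2=\frac{y\,b_i^2}{\delta_i}\ge\frac{(x+y)^2\,b_{i-1}^2}{y\,\delta_i}\ge\frac{4x\,b_{i-1}^2}{\delta_{i-1}}=4g_{i-1}^2.\qquad∎$$

**The two schedules.** One schedule uses the sets with odd indices, and the other those with even indices. The set $B_i$ is added during an interval $[s_i,s_{i+2}]$ of length $m_i$. We put $s_1=s_2=0$ and, for $i\in[\ell]$,
$$m_i=\frac{u_{i+1}+\delta_{i+1}s_{i+1}}{\delta_i}=(1-q_i)\,b_i+q_i\,s_{i+1},\qquad s_{i+2}=s_i+m_i .\tag{7}$$
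Thus $B_i$ is added just long enough for its value to cover the gap between the line $u_{i+1}+\delta_{i+1}t$ and the progress $\delta_{i+1}(t-s_{i+1})$ of the other schedule. We have to show that $B_i$ has enough elements for this.

**Lemma 10.** *For all $i\in[\ell]$, we have $s_{i+1}\le m_i\le b_i$. In particular, $s_1\le s_2\le\dots\le s_{\ell+2}$.*

*Proof.* Put $g_0=0$. We show by induction that $s_{i+1}\le g_i$ for $0\le i\le\ell$. This is clear for $i\in\{0,1\}$. For $1\le i<\ell$, the induction hypothesis and (7) give
$$s_{i+2}\le g_{i-1}+\bigl(\sqrt{1-q_i}+q_i\bigr)g_i .$$
With $z=\sqrt{1-q_i}$, the bracket equals $1+z-z^2\le\frac54$. By Lemma 9,
$$s_{i+2}\le\left(\tfrac12+\tfrac54\right)g_i\le2g_i\le g_{i+1}.$$

Hence $s_{i+1}\le g_i\le b_i$ for all $i\in[\ell]$. By (7), the number $m_i$ is a convex combination of $s_{i+1}$ and $b_i$, so it lies between them. Finally, $s_{i+2}\ge m_i\ge s_{i+1}$. ∎

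**Rounding.** The algorithm draws a parity $\pi\in\{0,1\}$ and an offset $\xi\in[0,1)$ independently and uniformly. For each $i\in[\ell]$ with $i\equiv\pi\pmod2$, in increasing order, it appends the first
$$\lfloor s_{i+2}+\xi\rfloor-\lfloor s_i+\xi\rfloor$$
elements of $B_i$ to its list. This number is at most $\lceil m_i\rceil$, which is at most $b_i$ by Lemma 10.

*Proof of Theorem 2.* All steps take polynomial time. In particular, only the position of $\xi$ among $O(n)$ thresholds matters.

Fix $k\in[n]$. For $i\in[\ell]$, let $F_i$ be the expectation of $f(X(k))$ conditioned on $\pi\equiv i\pmod2$. Under this condition, the elements of $B_i$ occupy the positions $\lfloor s_i+\xi\rfloor+1,\dots,\lfloor s_{i+2}+\xi\rfloor$ of the list. If $k\ge s_i$, then exactly
$$\lfloor\min\{k,s_{i+2}\}+\xi\rfloor-\lfloor s_i+\xi\rfloor$$
of them are among the first $k$ entries. Since $\mathbb E\lfloor x+\xi\rfloor=x$ for every real $x$, Lemma 6(i) gives
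$$F_i\ge\delta_i\bigl(\min\{k,s_{i+2}\}-s_i\bigr)\qquad\text{whenever }k\ge s_i.\tag{8}$$

If $k\ge s_{\ell+2}$, then $F_\ell\ge\delta_\ell m_\ell=f(U)\ge V(k)$, because $m_\ell=b_\ell$. The claim follows since the parity of $\ell$ is drawn with probability $\frac12$.

Otherwise, choose $i\in[\ell]$ with $s_{i+1}\le k<s_{i+2}$. If $i=1$, then $F_1\ge\delta_1k\ge V(k)$, and the claim follows in the same way. If $i\ge2$, then (8), (7) and (6) yield
$$2\,\mathbb E[f(X(k))]=F_{i-1}+F_i\ge\delta_{i-1}m_{i-1}+\delta_i(k-s_i)=u_i+\delta_ik\ge V(k).\qquad∎$$

### 4.2 Randomized Lower Bound

As in [1], we hide a valuable set inside a simple function. Ties in demand queries are broken by a fixed order on the subsets of $U$.

*Proof of Theorem 3.* Let $\eta=\varepsilon/2$, and fix an integer $M\ge(4/\eta)\,4^{8/\eta}$. Let $k\ge8/\eta$ be an integer and $n=Mk$. For a $k$-element set $H\subseteq U$, consider the XOS functions
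$$f_0(X)=\max\Bigl\{\min\{1,|X|\},\frac{|X|}{k}\Bigr\},\qquad f_H(X)=\max\Bigl\{f_0(X),\frac{(2-\eta)\,|X\cap H|}{k}\Bigr\}.$$

*Claim.* For every query there is a set $B$, independent of $H$ and with $|B|\le4k/\eta$, such that the query has the same answer for $f_0$ and $f_H$ whenever $|B\cap H|\le\eta k/8$.

*Proof of Claim.* For a value query $X$, take $B=\emptyset$ if $|X|\ge2k$, and $B=X$ otherwise.

Now consider a demand query with prices $p$. It suffices to show that every set $Y$ with $f_H(Y)>f_0(Y)$ has $f_H$-profit strictly below the maximum $f_0$-profit, since both functions then have the same maximizers. Let
$$C=\{e\in U:p_e\le(1-\eta/2)/k\}.$$
If $|C|\ge4k/\eta$, then $C$ has $f_0$-profit at least $2>f_H(Y)$, and we take $B=\emptyset$.

Otherwise take $B=C$. The profit of $Y$ is at most
$$\sum_{e\in Y\cap H}\Bigl(\frac{2-\eta}{k}-p_e\Bigr)\le\frac{2\,|C\cap H|}{k}+1-\frac\eta2\le1-\frac\eta4 .$$
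If some element costs less than $2/k$, its singleton has $f_0$-profit greater than $1-2/k\ge1-\eta/4$. If no element does, the profit of $Y$ is negative, and the empty set is better. This proves the claim.

Choose $H$ uniformly at random, and let $r=\lceil\eta k/8\rceil$. Every fixed set $B$ with $|B|\le4k/\eta$ satisfies
$$\Pr[\,|B\cap H|\ge r\,]\le\binom kr\Bigl(\frac{|B|}{n}\Bigr)^r\le2^k\cdot4^{-k}=2^{-k}.$$

Fix the random choices of an algorithm that makes at most $2^{k/2}$ queries, and run it on $f_0$. Treat the first $k$ elements of its output as one more value query. By the claim and a union bound, with probability at least $1-2^{1-k/2}$ the run on $f_H$ is identical and has $f_H(X(k))=1$. In every case $f_H(X(k))\le2$.

Averaging over the random choices of the algorithm, we find a set $H$ with
$$\mathbb E[f_H(X(k))]\le1+2^{1-k/2},\qquad\text{while}\qquad\mathrm{Opt}(k)\ge2-\eta .$$
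For large $k$, the ratio is at least $2-\varepsilon$. The theorem follows with $\kappa=1/(2M)$. ∎

## 5 Existence of Competitive Solutions

Subadditivity and accountability both imply $\mathrm{Opt}(2k)\le2\,\mathrm{Opt}(k)$. We show that a bound of this form is also necessary for a finite competitive ratio, provided that the class of objectives is closed in the following sense.

**Definition 11.** A class $\mathcal F$ of objectives is *closed* if the following hold for every $f\in\mathcal F$ with ground set $U$.

1. Every restriction of $f$ to a subset of $U$ belongs to $\mathcal F$.
2. For every finite set $Z$ disjoint from $U$ and every $w>0$, the class contains a function $g$ on $U\cup Z$ such that, for all $X\subseteq U\cup Z$,
$$\max\{f(X\cap U),\,w|X\cap Z|\}\le g(X)\le f(X\cap U)+w|X\cap Z| .$$

For example, the submodular functions and the subadditive functions form closed classes (take the sum), and so do the accountable functions (take the maximum).

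*Proof of Theorem 4.* "$\Leftarrow$": This is the usual doubling argument. List optimum solutions for the cardinalities $1,2,4,\dots$. If $2^{i+1}-1\le k<2^{i+2}-1$, then
$$f(X(k))\ge\mathrm{Opt}(2^i)\ge\mathrm{Opt}(k)/K^2 .$$

"$\Rightarrow$": Suppose that every member of $\mathcal F$ has a $\rho$-competitive order, where $\rho\ge1$. Let $f\in\mathcal F$, and let $S$ be a set with $s=|S|\ge2$ and $f(S)>0$.

*Claim.* There is $S'\subseteq S$ with $|S'|\le\bigl(1-\frac1{4\rho}\bigr)s$ and $f(S')\ge f(S)/(8\rho^2)$.

*Proof of Claim.* Restrict $f$ to $S$, and adjoin a set $Z$ of $s$ elements with $w=f(S)/(2\rho s)$. Take a $\rho$-competitive order for the resulting function $g$, and let $h=\lceil s/2\rceil$. Then
$$g(X(h))\ge wh/\rho\qquad\text{and}\qquad g(X(s))\ge f(S)/\rho .$$

If $f(X(h)\cap S)\ge wh/(2\rho)$, take $S'=X(h)\cap S$. Its size is at most $2s/3$, and its value is at least $f(S)/(8\rho^2)$.

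Otherwise $|X(h)\cap Z|\ge h/(2\rho)\ge s/(4\rho)$. Then $S'=X(s)\cap S$ has the required size, and
$$f(S')\ge f(S)/\rho-ws=f(S)/(2\rho).$$
This proves the claim.

We may assume $\mathrm{Opt}(2k)>0$. Start with an optimum solution for cardinality $2k$, and apply the claim as long as more than $k$ elements remain. Since $(1-\frac1{4\rho})^{3\rho}\le e^{-3/4}<\frac12$, at most $\lceil3\rho\rceil$ applications are needed. The statement therefore holds with $K=(8\rho^2)^{\lceil3\rho\rceil}$. ∎

## References

[1] A. Badanidiyuru, S. Dobzinski, and S. Oren. Optimization with demand oracles. In *Proc. EC*, 2012. arXiv:1107.2869.

[2] A. Bernstein, Y. Disser, M. Groß, and S. Himburg. General bounds for incremental maximization. *Math. Program.*, 191(2):953–979, 2022.

[3] M. Bienkowski, J. Blikstad, J. Byrka, M. Costa, Y. Disser, and A. Lutz. Incremental submodular maximization: Better than greedy. arXiv:2606.28558, 2026.

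[4] W. Dinkelbach. On nonlinear fractional programming. *Management Sci.*, 13:492–498, 1967.

[5] Y. Disser, M. Klimm, A. Lutz, and D. Weckbecker. Fractionally subadditive maximization under an incremental knapsack constraint with applications to incremental flows. *SIAM J. Discrete Math.*, 2024. arXiv:2106.14454.

[6] Y. Disser, M. Klimm, K. Schewior, and D. Weckbecker. Incremental maximization via continuization. In *Proc. ICALP*, 2023. arXiv:2305.01310.

[7] Y. Disser and D. Weckbecker. Incremental maximization for a broad class of objectives. In *Proc. ESA*, LIPIcs 351, 92:1–92:13, 2025.

[8] S. Dobzinski. Two randomized mechanisms for combinatorial auctions. In *Proc. APPROX*, 2007.

[9] M. J. Eisner and D. G. Severance. Mathematical techniques for efficient record segmentation in large shared databases. *J. ACM*, 23(4):619–635, 1976.

[10] R. Hassin and S. Rubinstein. Robust matchings. *SIAM J. Discrete Math.*, 15(4):530–537, 2002.

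[11] G. Lin, C. Nagarajan, R. Rajaraman, and D. P. Williamson. A general approach for incremental approximation and hierarchical clustering. *SIAM J. Comput.*, 39(8):3633–3669, 2010.

[12] J. Matuschke, M. Skutella, and J. A. Soto. Robust randomized matchings. *Math. Oper. Res.*, 43(2):675–692, 2018.

[13] G. L. Nemhauser and L. A. Wolsey. Best algorithms for approximating the maximum of a submodular set function. *Math. Oper. Res.*, 3(3):177–188, 1978.

[14] G. L. Nemhauser, L. A. Wolsey, and M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. *Math. Program.*, 14:265–294, 1978.

[15] T. Radzik. Newton's method for fractional combinatorial optimization. In *Proc. FOCS*, 1992.
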